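\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\eo}{e^{\rm o}}
\newcommand{\ef}{e^{\rm f}}
\newcommand{\beo}{\bar e^{\,\rm o}}
\newcommand{\bef}{\bar e^{\,\rm f}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Exact Order of the Long-time Filtering Error\\ for Partially Observed Chaotic Dynamical Systems}
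\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic signal with random initial state is partially observed in additive noise of strength $\epsilon$. Sanz-Alonso and Stuart proved that the long-time mean-square error of the optimal filter is $O(\epsilon^2)$ if a squeezing property holds and the noise has finite variance. For Lipschitz dynamics, and under a weaker detectability condition, we prove this bound for every noise distribution, with no moment condition. We then find the true order of the time-averaged error. For Gaussian noise it is given up to constants, for every prior and every $\epsilon>0$, by a rate--distortion function of the signal. As $\epsilon\to0$ this is $\epsilon^2$ times the entropy. For noise with a mildly regular density there is a dichotomy: the error vanishes at all noise levels if the entropy is zero, and is of order $\min\{\epsilon^2,1\}$ otherwise. For stationary Lorenz and Navier--Stokes signals sampled at short intervals $\tau$, the error in the observed variables is asymptotic to $2\epsilon^2\tau$ times the Kolmogorov--Sinai entropy.
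\end{abstract}

\section{Introduction}

A chaotic system turns microscopic uncertainty about its state into macroscopic uncertainty at a definite rate, its entropy. Observations remove uncertainty. When a model is run alongside a stream of noisy data these two effects come into balance, and the error that remains limits every data assimilation algorithm. In this paper we determine the size of that error for a class of systems that includes the Lorenz '63 and '96 models and the two-dimensional Navier--Stokes equation.

The best estimator in mean square is the mean of the filtering distribution, known as the optimal filter. Building on work on synchronization \cite{HOT} and on 3DVAR \cite{Brett,LSSS}, Sanz-Alonso and Stuart \cite[Theorem 4.8]{SS} bounded its long-time error by $c\epsilon^2$. They assumed an absorbing ball, a squeezing property, and centred noise of finite variance. Later work gave almost sure bounds under moment conditions \cite{OBK}, a nudging scheme that discards outliers of Gaussian noise \cite{CO}, and accuracy of ensemble Kalman filters under finite variance and local Lipschitz continuity \cite{SW}. In the opposite direction, Paulin, Jasra, Crisan and Beskos \cite{PJCB} bounded from below the diameter of the support, or of the high-likelihood region, of the filtering distribution for certain systems, including the geometric Lorenz model.

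We improve the theorem of \cite{SS} in two ways. First, for Lipschitz dynamics the assumptions on the noise can be dropped entirely (Theorem~\ref{thm:any}). The noise may be Cauchy, or have heavier tails, and the error is still $O(\epsilon)$, in every $L^p$ that the prior allows. The Lipschitz condition is not assumed in \cite{SS}. It holds in all the examples there, and it cannot be relaxed to H\"older continuity. Second, we replace the upper bound by matching upper and lower bounds, valid at every noise level, which identify the constant $c$ with the entropy of the signal (Theorems~\ref{thm:gauss} and~\ref{thm:general}). For frequently observed flows we obtain the sharp constant for the observed variables (Theorem~\ref{thm:flow}).

The first result comes from a suboptimal filter with an adaptive gate. Its design borrows the zooming idea of quantized control \cite{BL,KPRS}, and is related to observers with adaptive saturation \cite{AZ}. The second uses the link between information and estimation \cite{Duncan,GSV}, which was applied to limits of filtering in \cite{WLHV}. Comparing mutual information with a covering or rate--distortion quantity is a known device in Bayesian statistics \cite{YB,Zhang,JVR}. We combine it with a coupling of two samples from the posterior, which carries the estimates from the observed variables to the whole state. That stationary signals of zero entropy can be separated perfectly from independent noise goes back to Furstenberg \cite{Furst}; see \cite{Garbit} for the non-integrable case. Theorem~\ref{thm:general} is a quantitative and causal counterpart, for partial observations and arbitrary priors.

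Section~\ref{sec:setup} fixes the model and states the results informally. Section~\ref{sec:filters} constructs the gated filter, and Section~\ref{sec:accuracy} proves the general theorems. Section~\ref{sec:models} treats specific models, including three examples that show the limits of the theory. Section~\ref{sec:concl} concludes.

\section{Set-up}\label{sec:setup}

Let $\cH$ and $\mathcal Y$ be separable Hilbert spaces, with both norms written $|\cdot|$. The signal and the observations are
\begin{equation}\label{eq:model}
v_{j+1}=\Psi(v_j),\quad v_0\sim\mu_0,\qquad\qquad y_j=Pv_j+\epsilon w_j,\quad j\ge1 .
\end{equation}
Here $\Psi:\cH\to\cH$ is Borel and $P:\cH\to\mathcal Y$ satisfies $|Pu-Pv|\le|u-v|$. Any bounded linear $P$ is of this form after rescaling the data, and linearity is not used before Section~\ref{sec:models}. The $w_j$ are i.i.d.\ and independent of $v_0$. \emph{No moments of $w_1$ are assumed.} We write $Y_j=(y_1,\dots,y_j)$ and $\widehat v_j=\E[v_j|Y_j]$.

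\begin{assumption}\label{ass}\
\begin{enumerate}
\item {\bf (Absorbing set.)} There is a bounded Borel set $\cB$ with $\Psi(\cB)\subset\cB$ which the signal enters almost surely, and $v_*:=\sup_j|v_j|$ satisfies $\E v_*^2<\infty$.
\item {\bf (Detectability.)} There are $k\in\mathbb N$ and $d>0$ such that
\begin{equation}\label{eq:detect}
|\Psi^ku-\Psi^kv|\le\tfrac14|u-v|+d\sum_{i=1}^k|P\Psi^iu-P\Psi^iv|,\qquad u,v\in\cB .
\end{equation}
\item {\bf (Lipschitz continuity.)} There is $L\ge1$ with $|\Psi u-\Psi v|\le L|u-v|$ for $u,v\in\cB$.
\end{enumerate}
\end{assumption}

Parts 1 and 2 follow from the hypotheses of \cite{SS}. The absorbing ball property there gives $|v_j|^2\le\max\{|v_0|^2,r_0\}$ and entry into a forward invariant ball, and $\E|v_0|^2<\infty$ is assumed. The squeezing property provides an equivalent norm $\|\cdot\|$, a bounded operator $D$ and $\alpha<1$ such that $\delta_i=\Psi^iu-\Psi^iv$ satisfies $\|(I-DP)\delta_i\|\le\sqrt\alpha\,\|\delta_{i-1}\|$. Hence $\|\delta_i\|\le\sqrt\alpha\,\|\delta_{i-1}\|+\|DP\delta_i\|$, and iteration gives \eqref{eq:detect} for large $k$. Condition \eqref{eq:detect} is an exponential form of incremental output-to-state stability \cite{SontagWang}. It also holds when $\cB$ is a compact manifold embedded by a delay map, as is generic for a single scalar observable \cite{Takens}.

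We follow the error in the state, the error in the observed variables, and the forecast error:
\[
e_j=\E|v_j-\widehat v_j|^2,\qquad \eo_j=\E\big|Pv_j-\E[Pv_j|Y_j]\big|^2,\qquad \ef_j=\E\big|Pv_j-\E[Pv_j|Y_{j-1}]\big|^2 .
\]
Note that $e_j$ is also the expected trace of the covariance of the filtering distribution. Let $I_j=I(v_0;y_j|Y_{j-1})$ be the information, in nats, carried by the $j$th observation, so that $\sum_{j\le n}I_j=I(v_0;Y_n)$. We use standard properties of mutual information and entropy as found in \cite{PW}. A bar denotes the upper time average, as in
\[
\bar e=\limsup_{n\to\infty}\frac1n\sum_{j=1}^ne_j .
\]
If $\mu_0$ is invariant, then discarding $y_1$ shows that $e_j,\eo_j,\ef_j$ are nonincreasing. In that case the averages are ordinary limits.

The size of the error will be expressed through the rate--distortion function of the signal, in Lagrangian form:
\begin{equation}\label{eq:F}
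F_n(\epsilon)=\frac1n\inf_Z\Big\{\sum_{j=1}^n\E\big|v_j-\E[v_j|Z]\big|^2+2\epsilon^2I(v_0;Z)\Big\},\qquad F(\epsilon)=\limsup_{n\to\infty}F_n(\epsilon).
\end{equation}
The infimum is over all random variables $Z$, with values in a standard Borel space, defined jointly with $v_0$. Thus $F$ depends on $\Psi$ and $\mu_0$, but not on $P$ or on the noise distribution. Since $F(\epsilon)/\epsilon^2$ is nonincreasing, we may define the \emph{entropy of the signal} as
\[
\HH=\sup_{\epsilon>0}\frac{F(\epsilon)}{2\epsilon^2}=\lim_{\epsilon\to0}\frac{F(\epsilon)}{2\epsilon^2}.
\]
For invariant $\mu_0$ this is the Kolmogorov--Sinai entropy (Proposition~\ref{prop:entropy}).

Under Assumption~\ref{ass}, and with $\kappa=4dk/3$, our two central estimates are
\[
\limsup_{j\to\infty}e_j\le c\epsilon^2\quad\text{for all noise},\qquad\qquad
\frac{F(\epsilon)}{1+L^2}\le\bar e\le\kappa^2F(\epsilon)\quad\text{for Gaussian noise}.
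\]
The second says that the filter, which sees only partial and noisy data from the past, performs within a constant factor of the best encoder that sees the entire trajectory and pays $2\epsilon^2$ for each nat.

\section{Suboptimal Filters}\label{sec:filters}

We first describe a forecast and an analysis step over windows of $k$ observations. We then give a rule for choosing between them.

\subsection{Forecast and Analysis}

Put $x_n=v_{nk}$, and let $z_n\in\cB$ be the current estimate of $x_n$. The forecast is $z_n^{\rm f}=\Psi^kz_n$. For the analysis we use the cost of moving horizon estimation (compare \cite{KM}),
\[
J(u)=\tfrac14|u-z_n|+d\sum_{i=1}^k|y_{nk+i}-P\Psi^iu|,\qquad u\in\cB .
\]
Fix a dense sequence in $\cB$, let $u^*$ be its first element with $J(u^*)\le\inf_\cB J+\epsilon$, and set $z_n^{\rm a}=\Psi^ku^*$. Since $J$ is continuous, $u^*$ exists and is a Borel function of $z_n$ and the data.

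If $x_n\in\cB$, then \eqref{eq:detect} and the triangle inequality give
\[
|z_n^{\rm a}-x_{n+1}|\le J(u^*)+J(x_n)\le2J(x_n)+\epsilon .
\]
Therefore
\begin{equation}\label{eq:steps}
|z_n^{\rm f}-x_{n+1}|\le\ell\,|z_n-x_n|,\qquad |z_n^{\rm a}-x_{n+1}|\le a\,|z_n-x_n|+\epsilon\zeta_n,
\end{equation}
with $\ell=L^k$, $a=\frac12$ and $\zeta_n=1+2d\sum_{i=1}^k|w_{nk+i}|$.

\subsection{Gated Observers}

The analysis contracts the error but passes on every outlier. The forecast ignores outliers but lets the error grow. We accept the analysis only when it lies near the forecast, as measured by a radius $\rho_n$ which shrinks after an acceptance and grows after a rejection. Let
\[
\theta=(1+a)/2,\qquad K=2\ell(1+\ell),\qquad z_0\in\cB,\qquad\rho_0=\epsilon,
\]
and define
\begin{equation}\label{eq:gate}
(z_{n+1},\rho_{n+1})=\begin{cases}\big(z_n^{\rm a},\ \max\{\theta\rho_n,\epsilon\}\big)&\text{if }|z_n^{\rm a}-z_n^{\rm f}|\le K\rho_n,\\[2pt] \big(z_n^{\rm f},\ 2\ell^2\rho_n\big)&\text{otherwise.}\end{cases}
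\end{equation}
The \emph{gated observer} is $m_{nk+i}=\Psi^iz_n$ for $0\le i<k$. Each $m_j$ lies in $\cB$ and is a function of $Y_j$. The construction uses neither $\mu_0$ nor the law of the noise.

\begin{remark}
Under the squeezing property no minimization is needed. Suppose $\Psi$ is Lipschitz on the ball $\cB_V$ of \cite{SS}, take $k=1$, and work in the norm $\|\cdot\|$. Let $z_n^{\rm f}$ and $z_n^{\rm a}$ be the projections onto $\cB_V$ of $\Psi z_n$ and of $(I-DP)\Psi z_n+Dy_{n+1}$. Projection does not increase the distance to $x_{n+1}\in\cB_V$, so \eqref{eq:steps} holds with $a=\sqrt\alpha$ and $\zeta_n=\|Dw_{n+1}\|$. The results of Subsections~\ref{sub:lyap} and~\ref{sub:any} thus apply to a gated form of 3DVAR as well.
\end{remark}

\section{Stability of Gated Observers and Filter Accuracy}\label{sec:accuracy}

Subsections~\ref{sub:lyap} and~\ref{sub:any} prove accuracy for arbitrary noise. Subsections~\ref{sub:gauss} and~\ref{sub:general} determine the order of the error, first for Gaussian noise and then in general.

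\subsection{A Lyapunov Function for the Gate}\label{sub:lyap}

\begin{lemma}\label{lem:lyap}
Let $a\in[0,1)$ and $\ell\ge1$, and let $(z_n,\rho_n)$ follow \eqref{eq:gate} and be adapted to a filtration $(\mathcal F_n)$. Suppose that \eqref{eq:steps} holds for $n\ge n_0$ with a deterministic sequence $(x_n)$, and that $|z_{n_0}-x_{n_0}|$ is bounded. Suppose also that the $\zeta_n$ are finite and identically distributed, with $\zeta_n$ independent of $\mathcal F_n$. Then for every $p\ge1$
\[
\limsup_{n\to\infty}\E|z_n-x_n|^p\le C\epsilon^p,
\]
where $C$ depends only on $p,a,\ell$ and the law of $\zeta_n$.
\end{lemma}

\begin{proof}
Set
\[
\delta_n=|z_n-x_n|,\qquad M_n=\max\{\rho_n,\delta_n\},\qquad\Phi_n=M_n^2/\rho_n=\max\{\rho_n,\delta_n^2/\rho_n\}.
\]
Since $\rho_n\ge\epsilon$, we have $\delta_n\le\Phi_n$ and $M_n^2\ge\epsilon\Phi_n$. Note also that $\theta\ge\frac12$.

After an acceptance, $\delta_{n+1}\le K\rho_n+\ell\delta_n\le(K+\ell)M_n$ and $\rho_n/2\le\rho_{n+1}\le\rho_n$. After a rejection, $\delta_{n+1}\le\ell\delta_n$ and $\rho_{n+1}=2\ell^2\rho_n$. So, whatever the noise,
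\begin{equation}\label{eq:bad}
\Phi_{n+1}\le B\Phi_n,\qquad B=2(K+\ell)^2 .
\end{equation}

Now suppose that $\epsilon\zeta_n\le(\theta-a)M_n$, so that $|z_n^{\rm a}-x_{n+1}|\le\theta M_n$. If the analysis is accepted, then $\delta_{n+1}^2/\rho_{n+1}\le\theta\Phi_n$ and $\rho_{n+1}\le\max\{\theta\Phi_n,\epsilon\}$. If it is rejected, then
\[
K\rho_n<|z_n^{\rm a}-z_n^{\rm f}|\le(1+\ell)M_n .
\]
This gives $M_n>2\ell\rho_n$, and so $\Phi_n>4\ell^2\rho_n=2\rho_{n+1}$. Moreover $\delta_{n+1}^2/\rho_{n+1}\le\delta_n^2/(2\rho_n)\le\Phi_n/2$. In both cases
\begin{equation}\label{eq:good}
\Phi_{n+1}\le\max\{\theta\Phi_n,\epsilon\}.
\end{equation}

Choose $T\ge1$ with $B^p\,\PP[\zeta_n>(\theta-a)T]\le(1-\theta^p)/2$. On $\{\Phi_n\ge T^2\epsilon\}$ we have $M_n\ge T\epsilon$, so \eqref{eq:good} holds unless $\zeta_n>(\theta-a)T$. On the complement, \eqref{eq:bad} gives $\Phi_{n+1}\le BT^2\epsilon$. Therefore
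\[
\E[\Phi_{n+1}^p|\mathcal F_n]\le\tfrac12(1+\theta^p)\,\Phi_n^p+(BT^2\epsilon)^p .
\]
Since $\epsilon\le\rho_{n_0}\le(2\ell^2)^{n_0}\epsilon$, the variable $\Phi_{n_0}$ is bounded. Iteration proves the claim with $C=2(BT^2)^p/(1-\theta^p)$.
\end{proof}

\subsection{Filter Accuracy with Arbitrary Noise}\label{sub:any}

\begin{theorem}\label{thm:any}
Let Assumption~\ref{ass} hold, let $w_1$ have any distribution, and let $p\ge2$. There is a constant $c_p$, depending only on $p,k,d,L$ and the law of $|w_1|$, such that for every $\epsilon>0$
\begin{equation}\label{eq:cond}
\limsup_{j\to\infty}\E\big[|v_j-m_j|^p\,\big|\,v_0\big]\le c_p\epsilon^p\quad\text{almost surely.}
\end{equation}
Consequently
\[
\limsup_{j\to\infty}\E|v_j-\widehat v_j|^2\le c_2\epsilon^2 .
\]
If $\E v_*^p<\infty$, then also $\limsup_j\E|v_j-\widehat v_j|^p\le2^pc_p\epsilon^p$.
\end{theorem}

\begin{proof}
Condition on $v_0$. The signal is then deterministic, and $x_n\in\cB$ from some $n_0$ on. Apply Lemma~\ref{lem:lyap} with $\mathcal F_n=\sigma(w_1,\dots,w_{nk})$. Since $|v_{nk+i}-m_{nk+i}|\le L^k|x_n-z_n|$ for $0\le i<k$ and $n\ge n_0$, this gives \eqref{eq:cond}.

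We have $|v_j-m_j|\le v_*+\sup_{u\in\cB}|u|$. So if $\E v_*^p<\infty$, the reverse Fatou lemma gives $\limsup_j\E|v_j-m_j|^p\le c_p\epsilon^p$. For $p=2$ we conclude by optimality of $\widehat v_j$. For general $p$, write $v_j-\widehat v_j=(v_j-m_j)-\E[v_j-m_j|Y_j]$ and use Jensen's inequality.
\end{proof}

\subsection{The Exact Order with Gaussian Noise}\label{sub:gauss}

From now on $\mathcal Y=\R^N$. We take the noise covariance to be the identity; any nondegenerate covariance reduces to this by a linear change of the data.

\begin{theorem}\label{thm:gauss}
Let Assumption~\ref{ass} hold and let $w_1\sim{\rm N}(0,I)$. For every $\epsilon>0$,
\[
\frac{F(\epsilon)}{1+L^2}\le\bar e\le\kappa^2F(\epsilon),\qquad\kappa=\frac{4dk}{3}.
\]
In particular
\[
\bar e\le2\kappa^2\,\HH\,\epsilon^2\quad\text{for all }\epsilon>0,\qquad\qquad\liminf_{\epsilon\to0}\frac{\bar e}{\epsilon^2}\ge\frac{2\,\HH}{1+L^2}.
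\]
The upper bounds do not require Assumption~\ref{ass}.3.
\end{theorem}

\begin{proof}
Let $X$ be a square integrable random vector and $g$ an independent standard Gaussian vector. By \cite[Theorem 2]{GSV}, the derivative of $I(X;\sqrt sX+g)$ in $s$ is half the minimal mean-square error in estimating $X$ from $\sqrt sX+g$. That error is nonincreasing in $s$. Integrating over $0\le s\le\epsilon^{-2}$ gives
\begin{equation}\label{eq:immse}
\E\big|X-\E[X|X+\epsilon g]\big|^2\le2\epsilon^2I(X;X+\epsilon g)\le\E|X-\E X|^2 .
\end{equation}
Applied to $X=Pv_j$, conditionally on $Y_{j-1}$, this yields $\eo_j\le2\epsilon^2I_j\le\ef_j$.

Next take any $Z$ in \eqref{eq:F}, realized so that $(v_0,Z)$ is independent of the noise. Then $I(v_0;Y_n)\le I(v_0;Z)+I(v_0;Y_n|Z)$. Apply the upper bound in \eqref{eq:immse} to $X=(Pv_1,\dots,Pv_n)$, conditionally on $Z$:
\[
2\epsilon^2I(v_0;Y_n|Z)\le\sum_{j=1}^n\E\big|Pv_j-P\,\E[v_j|Z]\big|^2\le\sum_{j=1}^n\E\big|v_j-\E[v_j|Z]\big|^2 .
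\]
Taking the infimum over $Z$ gives $2\epsilon^2I(v_0;Y_n)\le nF_n(\epsilon)$. Hence
\begin{equation}\label{eq:chain}
\beo\le2\epsilon^2\bar I\le\min\{F(\epsilon),\bef\}.
\end{equation}
In the other direction, the choice $Z=Y_n$ in \eqref{eq:F} shows, for any noise distribution, that
\begin{equation}\label{eq:test}
F(\sigma)\le\bar e+2\sigma^2\bar I\qquad\text{for all }\sigma>0 .
\end{equation}
Both \eqref{eq:chain} and \eqref{eq:test} use only $\E v_*^2<\infty$. By Lemma~\ref{lem:copies} below, $\bar e\le\kappa^2\beo\le\kappa^2F(\epsilon)$ and $F(\epsilon)\le\bar e+\bef\le(1+L^2)\bar e$.
\end{proof}

The proof relied on the following lemma, which holds for every noise distribution.

\begin{lemma}\label{lem:copies}
Parts 1 and 2 of Assumption~\ref{ass} imply $\bar e\le\kappa^2\beo$ and $\limsup_je_j\le\kappa^2\limsup_j\eo_j$. Parts 1 and 3 imply $\bef\le L^2\bar e$.
\end{lemma}

\begin{proof}
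By a \emph{copy given $Y_n$} we mean a trajectory $v_i'=\Psi^iv_0'$, where $v_0$ and $v_0'$ are conditionally independent and identically distributed given $Y_n$. For square integrable $\varphi(v_0)$,
\[
\E|\varphi(v_0)-\varphi(v_0')|^2=2\,\E\big|\varphi(v_0)-\E[\varphi(v_0)|Y_n]\big|^2 .
\]
In particular $\E|v_i-v_i'|^2\le2e_i$ and $\E|Pv_i-Pv_i'|^2\le2\eo_i$ for $i\le n$, with equality for $i=n$.

Let $A_j$ be the event that $v_j\notin\cB$ or $v_j'\notin\cB$. Then $\PP[A_j]\le2\PP[v_j\notin\cB]\to0$. Since $v_*$ and $v_*'$ have a fixed square integrable law, $\E[(v_*+v_*')^2\one_{A_j}]\to0$ as $j\to\infty$, uniformly in $n$.

Take a copy given $Y_{j+k}$. Apply \eqref{eq:detect} to $v_j,v_j'$ outside $A_j$, and take $L^2$ norms:
\[
\sqrt{e_{j+k}}\le\tfrac14\sqrt{e_j}+d\sum_{i=1}^k\sqrt{\eo_{j+i}}+o(1).
\]
All these sequences are bounded. Taking upper limits gives the claim about $\limsup_j e_j$. Taking root mean squares over $j\le n$, and using Minkowski's inequality, gives $\sqrt{\bar e}\le\frac14\sqrt{\bar e}+dk\sqrt{\beo}$, which is the first claim.

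Finally, for a copy given $Y_j$ we have $2\ef_{j+1}=\E|Pv_{j+1}-Pv_{j+1}'|^2\le2L^2e_j+o(1)$.
\end{proof}

Since $\eo_j\le\epsilon^2\E|w_1|^2$, the lemma also recovers the bound of \cite{SS} on the optimal filter, without any continuity of $\Psi$.

We now identify $\HH$. The first part of the next result is a version of a known characterization of entropy by rate--distortion functions; see for example \cite{VV}. We include a proof in our normalization.

\begin{proposition}\label{prop:entropy}
Suppose that $\E v_*^2<\infty$.
\begin{enumerate}
\item If $\mu_0$ is $\Psi$-invariant, then $\HH$ is the Kolmogorov--Sinai entropy $h_{\mu_0}(\Psi)$.
\item If $\Psi$ is continuous, $\cA$ is compact, $\Psi(\cA)\subset\cA$ and $\operatorname{dist}(v_j,\cA)\to0$ almost surely, then $\HH$ is at most the topological entropy of $\Psi$ on $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For a finite Borel partition $\xi$, let $\xi^n=(\xi(v_1),\dots,\xi(v_n))$. Write $\Ent$ for Shannon entropy, and $h_\xi=\lim_n\Ent(\xi^n)/n=\inf_n\Ent(\xi^n)/n$. Given $r>0$, choose $\xi$ with $\E|v_0-\E[v_0|\xi(v_0)]|^2\le r^2$. Taking $Z=\xi^n$ gives $F(\epsilon)\le r^2+2\epsilon^2h_{\mu_0}(\Psi)$. Since $r$ is arbitrary, $\HH\le h_{\mu_0}(\Psi)$.

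Conversely, fix $\xi$ with $q$ atoms, and fix $\eta\in(0,\frac12)$. Choose compact subsets of the atoms with total mass at least $1-\eta/2$. Their mutual distances exceed $2s$ for some $s>0$. Put $r^2=\eta s^2/2$, and suppose that $Z$ satisfies $\sum_{j\le n}\E|v_j-\E[v_j|Z]|^2\le nr^2$. Guess $\xi(v_j)$ from the compact set nearest to $\E[v_j|Z]$. By Markov's inequality, the error probability averaged over $j$ is at most $\eta$. Fano's inequality gives $\Ent(\xi^n|Z)\le n\phi(\eta)$, where $\phi(\eta)=h_2(\eta)+\eta\log q$ and $h_2$ is the binary entropy. So $I(v_0;Z)\ge n(h_\xi-\phi(\eta))$. It follows that
\[
F_n(\epsilon)\ge\min\{r^2,\,2\epsilon^2(h_\xi-\phi(\eta))\}.
\]
Let $n\to\infty$, then $\epsilon\to0$, then $\eta\to0$, to obtain $\HH\ge h_\xi$.

2. Let $S\subset\cA$ be a smallest set such that each point of $\cA$ stays at distance less than $r$ from the orbit of some point of $S$ during $l$ steps. The points of $\cH$ with this property form an open set containing $\cA$, so $v_j$ has the property for all large $j$. For each block of $l$ consecutive times, let $Z$ record the first such point of $S$, or a fixed point of $S$ if there is none. Then $I(v_0;Z)\le\lceil n/l\rceil\log|S|$. By dominated convergence, $F(\epsilon)\le r^2+2\epsilon^2l^{-1}\log|S|$. Let $l\to\infty$ and then $r\to0$.
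\end{proof}

\subsection{The Exact Order with General Noise}\label{sub:general}

A lower bound needs some regularity of the noise, as the case $w_1=0$ shows. Let $\lfloor w_1\rfloor\in\mathbb Z^N$ be the coordinatewise integer part, and let $h(\cdot)$ denote differential entropy. Call the noise \emph{regular} if it has a density and $h(w_1|\lfloor w_1\rfloor)>-\infty$.

Every bounded density $f$ with $\E\log(1+|w_1|)<\infty$ is regular. Indeed $h(w_1|\lfloor w_1\rfloor)\ge-\log\|f\|_\infty-\Ent(\lfloor w_1\rfloor)$, and the logarithmic moment makes the last term finite. This covers Gaussian, uniform, Student and Cauchy noise.

\begin{theorem}\label{thm:general}
Let Assumption~\ref{ass} hold with $\mathcal Y=\R^N$.
\begin{enumerate}
\item For any noise distribution and any $\eta\in(0,1)$,
\[
\bar e\le C\epsilon^2\min\{\HH,1\}^{1-\eta}\qquad\text{for all }\epsilon>0,
\]
where $C$ depends only on $\eta,k,d,L$ and the law of $w_1$. If $\E\exp(\beta|w_1|^2)<\infty$ for some $\beta>0$, then $\bar e\le CF(\epsilon)\le2C\epsilon^2\HH$, with $C$ depending only on $k,d$ and the law of $w_1$.
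\item If the noise is regular and $\HH>0$, then there are $c,C>0$ such that
\[
c\min\{\epsilon^2,1\}\le\bar e\le\limsup_{j\to\infty}e_j\le C\min\{\epsilon^2,1\}\qquad\text{for all }\epsilon>0 .
\]
\end{enumerate}
Thus, for regular noise, either $\bar e=0$ at every noise level or $\bar e$ is of exact order $\min\{\epsilon^2,1\}$, according as $\HH=0$ or $\HH>0$.
\end{theorem}

\begin{proof}
1. Adding independent noise to the data cannot decrease $e_j$. We may therefore replace $w_j$ by $w_j+g_j$, with independent standard Gaussian $g_j$. The new noise has a positive density. The new data arise from the Gaussian data $Pv_j+\epsilon g_j$ by adding independent noise. So the data processing inequality and the proof of \eqref{eq:chain} show that each $I_j$ is finite and
\[
\bar I\le F(\epsilon)/(2\epsilon^2)\le\HH .
\]
Take a copy given $Y_j$, and put $\Delta_j=|Pv_j-Pv_j'|/\epsilon$, so that $\E\Delta_j^2=2\eo_j/\epsilon^2$. Lemma~\ref{lem:hell} below, applied conditionally on $Y_{j-1}$, gives
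\[
\E\min\{\Delta_j^2,1\}\le C_1I_j .
\]
If the original noise has a finite square-exponential moment, then so does the new noise, and the same lemma gives $\E\Delta_j^2\le C_1I_j$. In that case Lemma~\ref{lem:copies} yields $\bar e\le CF(\epsilon)$.

In general, let $U_j=|v_j-m_j|/\epsilon$ and $U_j'=|v_j'-m_j|/\epsilon$. These have the same law, because $m_j$ is a function of $Y_j$. Since $\Delta_j\le2\max\{U_j,U_j'\}$, for every $T\ge1$
\[
\Delta_j^2\le4T^2\min\{\Delta_j^2,1\}+4U_j^2\one_{U_j>T}+4U_j'^2\one_{U_j'>T}.
\]
Let $p=2/\eta$. By \eqref{eq:cond}, $\limsup_j\E[U_j^2\one_{U_j>T}|v_0]\le c_pT^{2-p}$. As $\E v_*^2<\infty$, the reverse Fatou lemma removes the conditioning. Averaging in time,
\[
\beo/\epsilon^2\le2C_1T^2\,\HH+4c_pT^{2-p}.
\]
If $\HH=0$, let $T\to\infty$. If $0<\HH\le1$, take $T=\HH^{-1/p}$. In both cases Lemma~\ref{lem:copies} completes the proof. If $\HH>1$, use Theorem~\ref{thm:any}.

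2. The upper bound follows from Theorem~\ref{thm:any} and from $\limsup_je_j\le\sup_{u\in\cB}|u|^2$. For the lower bound we work with the original noise, and define
\[
\chi(s)=\sup\big\{I(X;X+w_1):\ X\text{ independent of }w_1,\ \E|X|^2\le s\big\}.
\]
Let $X_j=(Pv_j-\E[Pv_j|Y_{j-1}])/\epsilon$, so that $\E|X_j|^2=\ef_j/\epsilon^2$. Since $(X_j,Y_{j-1})$ is independent of $w_j$,
\[
I_j=I(X_j;X_j+w_j|Y_{j-1})\le I(X_j;X_j+w_j).
\]
Mutual information is concave in the law of the input. Mixing the laws of $X_1,\dots,X_n$ and using Lemma~\ref{lem:copies}, we get
\[
\bar I\le\chi(s)\qquad\text{whenever }s>L^2\bar e/\epsilon^2 .
\]
Since $\HH>0$, there is $\sigma$ with $F(\sigma)>0$. By Lemma~\ref{lem:cap} below there is $s>0$ with $2\sigma^2\chi(s)\le F(\sigma)/2$. If $\bar e<s\epsilon^2/L^2$, then \eqref{eq:test} gives $\bar e\ge F(\sigma)/2$. So $\bar e\ge\min\{s\epsilon^2/L^2,\,F(\sigma)/2\}$ for all $\epsilon$.
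\end{proof}

It remains to prove the two lemmas just used. The first inequality in the proof of the next one is of the type studied in \cite{Zhang}.

\begin{lemma}\label{lem:hell}
Let $w$ have a positive density $f$ on $\R^N$. Let $X$ be independent of $w$, put $Y=X+w$, and suppose $I(X;Y)<\infty$. If $X'$ is a conditionally independent copy of $X$ given $Y$, then
\[
\E\min\{|X-X'|^2,1\}\le C_1I(X;Y),
\]
where $C_1$ depends only on $f$. If $\E\exp(\beta|w|^2)<\infty$ for some $\beta>0$, the same holds with $\E|X-X'|^2$ on the left.
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $X$, let $f_Y$ be the density of $Y$, and set
\[
A(t)=\int\sqrt{f(y)f(y-t)}\,dy\in(0,1].
\]
The law of $(X,X',Y)$ is $f(y-x)f(y-x')f_Y(y)^{-1}\,\pi(dx)\,\pi(dx')\,dy$. Hence the random variable
\[
\frac{f_Y(Y)}{A(X-X')\sqrt{f(Y-X)f(Y-X')}}
\]
has mean one. Both $\log(f(Y-X)/f_Y(Y))$ and $\log(f(Y-X')/f_Y(Y))$ are integrable with mean $I(X;Y)$. By Jensen's inequality,
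\[
\E[-\log A(X-X')]\le I(X;Y).
\]

Let $G(t)=\|\sqrt f-\sqrt{f(\cdot-t)}\|_{L^2}$. Then $-\log A\ge1-A=G^2/2$, and $G(nt)\le nG(t)$ for $n\in\mathbb N$. Choose $R\ge1$ with $\PP[|w|\le R]\ge\frac34$. If $|t|>2R$, restricting the norm to the ball of radius $R$ gives $G(t)\ge\frac{\sqrt3}2-\frac12>\frac13$. For any $t\ne0$, the integer $n=\lfloor2R/|t|\rfloor+1$ satisfies $|nt|>2R$ and $n\le3R/\min\{|t|,1\}$. So $G(t)\ge\min\{|t|,1\}/(9R)$, and the first claim follows with $C_1=162R^2$.

For the second claim, split the integral defining $A(t)$ at $|y|=|t|/2$ and use the Cauchy--Schwarz inequality:
\[
A(t)\le2\,\PP[|w|\ge|t|/2]^{1/2}\le Ce^{-\beta|t|^2/8}.
\]
Together with the previous bound, this gives $-\log A(t)\ge c|t|^2$ for all $t$.
\end{proof}

\begin{lemma}\label{lem:cap}
If the noise is regular, then $\chi(s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
For $z\in\mathbb Z^N$ with $p_z=\PP[\lfloor w_1\rfloor=z]>0$, let $w^z$ have the law of $w_1-z$ given $\lfloor w_1\rfloor=z$. It takes values in the unit cube, so $h(w^z)\le0$. Regularity means that $\sum_zp_z|h(w^z)|<\infty$.

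Let $X_n$ be independent of the noise, with $\E|X_n|^2\to0$. Since $X_n$ is independent of $\lfloor w_1\rfloor$,
\[
I(X_n;X_n+w_1)\le I\big(X_n;X_n+w_1\,\big|\,\lfloor w_1\rfloor\big)=\sum_zp_z\big[h(X_n+w^z)-h(w^z)\big].
\]
Each bracket is nonnegative. It is at most $C+|h(w^z)|$, because Gaussians maximize entropy for a given second moment. Moreover
\[
h(W)=\tfrac N2\log2\pi+\tfrac12\E|W|^2-{\rm KL}\big(W\,\|\,{\rm N}(0,I)\big),
\]
and relative entropy is weakly lower semicontinuous. So each bracket tends to zero, and dominated convergence finishes the proof.
\end{proof}

\section{Application to Relevant Models}\label{sec:models}

\subsection{Frequently Observed Flows}

Let $\Psi=\Psi_\tau$ be the time-$\tau$ map of a flow. As $\tau\to0$, the analysis and forecast errors in \eqref{eq:chain} merge, and this determines the constant.

\begin{assumption}\label{ass:flow}
$\Psi_t$ is a continuous flow on a compact set $\cA\subset\cH$. The prior $\mu_0$ is an invariant measure on $\cA$, with finite entropy $\HH_1=h_{\mu_0}(\Psi_1)$. The map $P:\cH\to\R^N$ is linear with norm at most one. There are $\gamma,\Lambda>0$ such that the difference $\delta(t)$ of any two solutions in $\cA$ satisfies
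\begin{equation}\label{eq:flow}
\frac d{dt}|\delta|^2\le-\gamma|\delta|^2+\Lambda|P\delta|^2,\qquad\Big|\frac d{dt}P\delta\Big|\le\Lambda|\delta| .
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:flow}
Let Assumption~\ref{ass:flow} hold, let $\Psi=\Psi_\tau$ and $w_1\sim{\rm N}(0,I)$. Write $e=\lim_je_j$ and $\eo=\lim_j\eo_j$. There are $C,\tau_0>0$ such that, for all $\tau\le\tau_0$ and $\epsilon>0$,
\[
\eo\le2\epsilon^2\tau\,\HH_1,\qquad\eo\le e\le C\eo .
\]
Moreover
\[
\frac{\eo}{2\epsilon^2\tau}\longrightarrow\HH_1\qquad\text{as }\tau\to0\text{ and }\epsilon^2\tau\to0,
\]
and in particular as $\tau\to0$ with $\epsilon$ fixed.
\end{theorem}

\begin{proof}
Abramov's formula \cite{Abramov} states that $h_{\mu_0}(\Psi_\tau)=\tau\HH_1$. So the first bound follows from \eqref{eq:chain} and Proposition~\ref{prop:entropy}. The bound $\eo\le e$ holds because $P$ has norm at most one.

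Below, $C$ denotes constants independent of $\tau$ and $\epsilon$. For $0\le t\le\tau\le1$, \eqref{eq:flow} gives
\[
|\delta(t)|\le C|\delta(0)|,\qquad|P\delta(t)|\le|P\delta(0)|+C\tau|\delta(0)| .
\]
By Gronwall's lemma,
\[
|\delta(\tau)|^2\le\big(\exp(-\gamma\tau)+C\tau^3\big)|\delta(0)|^2+2\Lambda\tau|P\delta(0)|^2 .
\]
Apply this, from time $j\tau$, to the signal and a copy given $Y_{j+1}$, and let $j\to\infty$. We obtain $e\le(\exp(-\gamma\tau)+C\tau^3)e+2\Lambda\tau\eo$. Hence $e\le C\eo$ for small $\tau$. With a copy given $Y_j$ we obtain $\sqrt{\bef}\le\sqrt{\eo}+C\tau\sqrt e$. By \eqref{eq:chain},
\[
2\epsilon^2\bar I\le\bef\le(1+C\tau)\,\eo .
\]

Let $F^1$ be the function \eqref{eq:F} for the map $\Psi_1$. At horizon $n$, test it with $Z=Y_{\lfloor n/\tau\rfloor}$. For an integer $t\le n$ and $j=\lfloor t/\tau\rfloor$, a copy given $Y_j$ shows that $Z$ estimates $\Psi_tv_0$ with mean-square error at most $Ce_j$. Thus $F^1(\sigma)\le Ce+2\sigma^2\bar I/\tau$ for every $\sigma>0$, and so
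\[
(1+C\tau)\frac{\eo}{2\epsilon^2\tau}\ge\frac{F^1(\sigma)-Ce}{2\sigma^2}.
\]
Here $e\le C\epsilon^2\tau\HH_1\to0$. The lower limit of the left side is therefore at least $F^1(\sigma)/(2\sigma^2)$, which tends to $\HH_1$ as $\sigma\to0$.
\end{proof}

\subsection{The Lorenz Models and the Navier--Stokes Equation}

Consider the Lorenz '63 model with its first coordinate observed, the Lorenz '96 model with two of every three coordinates observed, and the Navier--Stokes equation on the two-dimensional torus with the modes of squared wavenumber at most $\lambda$ observed. For small $\tau$ and large $\lambda$, the absorbing ball and squeezing properties are verified in \cite[Section 5]{SS}. The time-$\tau$ maps are Lipschitz on the absorbing ball; for Navier--Stokes, in the $H^1$ norm, see \cite{HOT,Brett}. So Theorems~\ref{thm:any}, \ref{thm:gauss} and~\ref{thm:general} apply to every prior with a finite second moment. The first two of these also show that every invariant measure has finite entropy.

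Assumption~\ref{ass:flow} holds for every invariant measure, with $\cA$ the global attractor, on which each system is a flow \cite{Robinson}. For the Lorenz models the first inequality in \eqref{eq:flow} is derived in \cite[Section 5.1]{SS}. The second holds because the vector field is Lipschitz on $\cA$.

For Navier--Stokes we use the $L^2$ norm. Let $\nu$ be the viscosity, and let $\delta=u-v$ with $u,v$ solutions in $\cA$. Since $\cA$ is bounded in $H^1$, the energy identity and Ladyzhenskaya's inequality give
\[
\frac d{dt}|\delta|^2\le-\nu|\nabla\delta|^2+C_0|\delta|^2\le-(\nu\lambda-C_0)|\delta|^2+\nu\lambda|P\delta|^2,
\]
with $C_0$ independent of $\lambda$. This is the first inequality when $\nu\lambda>C_0$. For a unit vector $\varphi$ in the range of $P$, integration by parts gives
\[
|\langle\partial_t\delta,\varphi\rangle|\le\big(\nu\lambda+(|u|+|v|)\|\nabla\varphi\|_\infty\big)|\delta| .
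\]
This is the second inequality, because the range of $P$ is finite dimensional.

As an instance, the Lorenz '63 attractor at the classical parameters carries a physical measure of positive entropy $\HH_1$ \cite{Tucker,APPV}. With this prior and small $\tau$, $\lim_je_j$ is of exact order $\min\{\epsilon^2,1\}$ for every regular noise. For Gaussian noise of fixed strength, the expected posterior variance of the first coordinate is $(2+o(1))\,\epsilon^2\tau\HH_1$ as $\tau\to0$.

\subsection{Digit Models}

Three features of our statements cannot be removed. To see this, take $a_n>0$ with $a_{n+1}\le a_n/3$, and let
\[
\cB=\Big\{\sum_{n\ge0}b_na_n:\ b_n\in\{0,1\}\Big\}\subset\R .
\]
Let $\Psi$ shift the digits, so that $v_j=\sum_nb_{j+n}a_n$, and let $P$ be the identity. Two points that first differ in digit $n$ are at distance between $a_n/2$ and $3a_n/2$. So $\Psi$ is Lipschitz if $a_n=3^{-n}$, and $\beta$-H\"older if $a_{n+1}=a_n^{1/\beta}$. Extend it to a bounded map of $\R$ with the same regularity. Parts 1 and 2 of Assumption~\ref{ass} hold with $k=d=1$, and the squeezing property holds with $D=I$.

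Take the digits independent. Let $\pi$ be the probability that $b_{j+n}=1$, given $Y_j$ and all the other digits. Extra conditioning reduces the error, so
\begin{equation}\label{eq:digit}
e_j\ge a_n^2\,\E[\pi(1-\pi)].
\end{equation}
The digit $b_{j+n}$ shifts $y_{j-i}$ by $a_{n+i}$. For standard Gaussian or Cauchy noise with density $f$,
\[
\omega(t):=\int\min\{f(y),f(y-t)\}\,dy=\PP[|w_1|>t/2]\ge1-t/2 .
\]
In particular $\prod_{i\ge0}\omega(3^{-i})\ge\frac14$. For a fair digit, $\E\min\{\pi,1-\pi\}$ is half the integral of the minimum of the two likelihoods. That integral is at least the product of the corresponding integrals for the single observations. Hence \eqref{eq:digit} gives
\begin{equation}\label{eq:fair}
e_j\ge\tfrac14a_n^2\prod_{i\ge0}\omega(a_{n+i}/\epsilon).
\end{equation}

\begin{example}[H\"older continuity is not enough for Theorem~\ref{thm:any}]
Fix $\beta\in(0,1)$, and let $a_{n+1}=a_n^{1/\beta}$ with $a_0$ small. Take fair digits, Cauchy noise and $\epsilon=a_{n+1}$. Since $\omega(t)\ge c/t$ for $t\ge1$, \eqref{eq:fair} gives $e_j\ge c'a_n\epsilon=c'\epsilon^{1+\beta}$ for all $j$. This is not $O(\epsilon^2)$.
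\end{example}

\begin{example}[The entropy bounds need a time average for non-invariant priors]
Let $a_n=3^{-n}$, with Gaussian noise. Let $b_i$ be fair when $i$ is a power of two, and zero otherwise. The first $n+l$ digits have entropy $O(\log(n+l))$ and determine $v_1,\dots,v_n$ to within $O(3^{-l})$. So $\HH=0$, and hence $\bar e=0$. Yet for $\epsilon=3^{-n}$, \eqref{eq:fair} gives $e_j\ge\epsilon^2/16$ whenever $j+n$ is a power of two.
\end{example}

\begin{example}[Heavy tails force $\eta>0$ in Theorem~\ref{thm:general}]
Let $a_n=3^{-n}$ and $\epsilon=3^{-l}$ with $l\ge1$. Take Cauchy noise and Bernoulli$(q)$ digits. A shift by $t>0$ changes the Cauchy density by a factor at most $(1+t)^2$. The likelihood ratio for $b_j$ is therefore at most $\prod_{i\ge0}(1+3^{l-i})^2\le\exp(Cl^2)$. Choose $q=\frac12\exp(-Cl^2)$. Then $\pi\le\frac12$, and \eqref{eq:digit} with $n=0$ gives $\bar e\ge q/2=9^lq\epsilon^2/2$. On the other hand $\HH=h_2(q)\le q(Cl^2+2)$. So $\bar e/(\epsilon^2\HH)\to\infty$ as $l\to\infty$, with $\Psi$, $P$ and the noise distribution fixed.
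\end{example}

\section{Conclusions}\label{sec:concl}

\begin{itemize}
\item For Lipschitz detectable systems, the $O(\epsilon^2)$ accuracy of the optimal filter needs no assumption on the noise distribution. A single gated observer achieves it for all distributions.
\item With Gaussian noise, the time-averaged error equals the rate--distortion function $F(\epsilon)$ up to explicit constants, for every prior and every noise level.
\item With regular noise, the order $\epsilon^2$ is attained exactly when the signal has positive entropy. At zero entropy the time-averaged error vanishes for any noise, however strong.
\item For frequently observed stationary flows the sharp constant for the observed variables is twice the entropy. We have not determined the sharp constant for the full state, nor whether regularity of the noise is necessary for the lower bound.
\end{itemize}

\end{document}
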